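\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\RCA}{\mathsf{RCA}}
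\newcommand{\COH}{\mathsf{COH}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}

\title{Thin sets, free sets\\ and products of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The free set theorem implies the thin set theorem, and Cholak, Giusto, Hirst and Jockusch left the converse open. We adapt the cross-constraint technique to show that, for every $n\geq 2$, the free set theorem for $n$-tuples is not computably reducible to any finite product of thin set theorems for $n$-tuples with three or more colors. We also show that the two theorems are nevertheless equivalent over $\WKL_0$, for every $n$. The question over $\RCA_0$ remains open.
\end{abstract}

\section{Introduction}

A theorem of infinite combinatorics often has the shape of a \emph{problem}: it describes a class of \emph{instances} and promises a \emph{solution} to each of them. Ramsey's theorem $\RT^n_k$, for example, has as instances the colorings $g:[\NN]^n\to k$, and as solutions the infinite sets $H$ such that $g$ is constant on $[H]^n$.

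We shall compare problems in two ways. \emph{Reverse mathematics} asks whether $\Qsf$ implies $\Psf$ over a weak subsystem of second-order arithmetic, such as $\RCA_0$ or its extension $\WKL_0$ by weak K\"onig's lemma. A proof may call on $\Qsf$ several times, and each call may use the answers to the previous ones. \emph{Computable reducibility} allows only one call: $\Psf\leq_c\Qsf$ if each instance $X$ of $\Psf$ computes an instance of $\Qsf$ all of whose solutions, joined with $X$, compute a solution to $X$. The problem $\Qsf^*$ asks for solutions to finitely many instances of $\Qsf$ at once. A reduction to $\Qsf^*$ may thus make many calls, but must make them all before it sees any answer.

\subsection{Thin sets and free sets}

Friedman introduced two weakenings of Ramsey's theorem for colorings with infinitely many colors (see~\cite{cghj}). Let $f:[\NN]^n\to\NN$. A set $H$ is \emph{thin} for $f$ if $f$ omits some color on $[H]^n$. It is \emph{free} for $f$ if, for every $\vec x\in[H]^n$, the value $f(\vec x)$ is either outside $H$ or one of the entries of $\vec x$. The \emph{thin set theorem} $\TS^n$ and the \emph{free set theorem} $\FS^n$ say that every such $f$ has an infinite thin set and an infinite free set, respectively. The variant $\TS^n_k$ concerns colorings into $k$ and asks that a color below $k$ be omitted. So $\TS^n_2$ is $\RT^n_2$, and merging colors reduces $\TS^n$ and every $\TS^n_k$ with $k\geq 3$ to $\TS^n_3$.

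Cholak, Giusto, Hirst and Jockusch~\cite{cghj} proved that $\RT^n_2$ implies $\FS^n$ and that $\FS^n$ implies $\TS^n$ over $\RCA_0$. They also found the same arithmetical bounds for both theorems: for $n\geq2$, computable instances have $\Pi^0_n$ solutions but need not have $\Sigma^0_n$ ones. In particular $\WKL_0$ does not prove $\TS^2$. Later work kept finding the same behavior on both sides. Wang~\cite{wang} showed that neither theorem implies $\ACA_0$, Patey~\cite{pateyweak} that neither implies $\RT^2_2$, and Liu and Patey~\cite{liupatey} that neither implies the Erd\H{o}s--Moser theorem. Recently, Carlucci and Gjetaj~\cite{cg} studied both statements for colorings of barriers.

\subsection{From thin sets back to free sets}

The remaining implication goes back to~\cite{cghj}.

\begin{question}\label{q:main}
Given $n\geq 2$, does $\TS^n$ imply $\FS^n$?
\end{question}

To our knowledge, no answer was known for any $n\geq 2$, whether over $\RCA_0$, over $\WKL_0$, or for computable reducibility. We answer the question in the last two settings, for all $n$, and the answers are opposite.

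\begin{theorem}\label{thm:A}
For every $n\geq 2$, $\FS^n\not\leq_c(\TS^n_3)^*$. In particular, $\FS^n\not\leq_c(\TS^n)^*$.
\end{theorem}

\begin{theorem}\label{thm:B}
For every $n\geq 2$, $\WKL_0\vdash\TS^n\leftrightarrow\FS^n$.
\end{theorem}

We do not settle Question~\ref{q:main} over $\RCA_0$, the base theory of~\cite{cghj}. Theorem~\ref{thm:B} does restrict how a negative answer could be proved: no weakness property preserved by $\WKL$ can give one (Corollary~\ref{cor:pres}).

Call $f:\NN\to\NN$ \emph{regressive} if $f(x)\leq x$ for all $x$. A set is free for such an $f$ exactly when it contains no pair $a<x$ with $f(x)=a$. The instance in Theorem~\ref{thm:A} will be an approximation to a regressive function. The following observation, which underlies the proof of the free set theorem in~\cite{cghj}, shows that the argument has to distinguish three colors from two.

\begin{lemma}\label{lem:two}
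Every regressive $f$ computes a coloring $d:\NN\to 2$ whose homogeneous sets are all free for $f$.
\end{lemma}
\begin{proof}
Let $d(x)=0$ if $f(x)=x$, and $d(x)=1-d(f(x))$ otherwise.
\end{proof}

A technique that is sensitive to this distinction, and that handles products, was introduced by Liu~\cite{liu} and developed by Cervelle, Gaudelier and Levy Patey~\cite{cgp}. They call it the \emph{cross-constraint} technique, and use it to prove $\RT^n_3\not\leq_c(\RT^n_2)^*$. It is our starting point.

\subsection{Definitions and notation}

Background can be found in Simpson~\cite{simpson}. An integer $k$ stands for $\{0,\dots,k-1\}$, and $[X]^n$ for the set of increasing $n$-tuples from $X$. For sets or tuples, $E<F$ means that all elements of $E$ are below all elements of $F$, and similarly with an integer on either side. A coloring \emph{refines} another one on the same domain if each of its color classes is monochromatic for the other.

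A \emph{Scott ideal} is a Turing ideal $\M$ in which every nonempty $\Pi^0_1(Z)$ subclass of $2^\NN$, for $Z\in\M$, has a member. The principle $\COH$ says that for every sequence of sets $R_0,R_1,\dots$ there is an infinite set almost contained in $R_i$ or in its complement, for each $i$. For a finite set $F$, we write $W_e^{Z\oplus F}$ for the set enumerated by the $e$th machine using no query to $F$ above $\max F$, and no query to $F$ at all if $F$ is empty. This set can only grow when $F$ is extended by larger elements.

\subsection{Organization of the paper}

Section~\ref{sec:core} outlines both proofs. Section~\ref{sec:framework} contains the forcing argument, stated for an arbitrary Scott ideal. Section~\ref{sec:blocks}, which is independent of it, uses thin sets and compactness to build large homogeneous blocks. The two main theorems are deduced in Section~\ref{sec:results}.

\section{Core ideas}\label{sec:core}

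\subsection{Separating the two theorems}

Cohesiveness turns computable colorings of pairs into colorings of integers. We therefore look for one $\Delta^0_2$ regressive function $f$ such that any finitely many colorings $g_0,\dots,g_{r-1}:\NN\to3$ have a common thin set computing no infinite free set for $f$.

As usual for thin sets (see Wang~\cite{wang}), we do not know in advance which colors can be omitted. We build one set for each possible choice, and call the choices \emph{sides}. On each side a machine tries to enumerate a free set. To defeat it, we let it output some $a$, and arrange that $f(x)=a$ for a later output $x$. Which side will make progress depends on the $g_t$, which $f$ cannot consult. So $f$ has to prepare for all sides at once. The difficulty is that several sides may output the same $x$, while $f(x)$ has only one value. By Lemma~\ref{lem:two}, this obstacle cannot be overcome with two colors.

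\subsection{Cross-constraint techniques}

The method of~\cite{liu,cgp} replaces the given colorings by members of a $\Pi^0_1$ class. No single member is enough. One chooses two members that are compatible, and builds a solution obeying the constraints of both. Compatibility is obtained in~\cite{cgp} from the fact that, over three values, one string can disagree everywhere with each of two given strings.

We use the same fact, applied to the tuple of omitted colors. A first substitute for the $g_t$ ensures that whenever several sides can output the same integer, they already have an output in common. This common output is the value that $f$ needs. If $f$ still cannot act, a second substitute witnesses that the machines can be kept from producing large outputs. The two substitutes share a side, and on that side the machine is forced to enumerate a finite set.

\subsection{Successive applications}

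Theorem~\ref{thm:B} comes from examining why this argument cannot be iterated. Its proof is a direct construction. Suppose that $B_0<B_1<\dots$ are finite sets of growing size, and that a regressive $f$ is constant on each of them. Let $Y_c$ consist of the $c$th elements of the blocks. The $Y_c$ are disjoint, so $f$ sends each block into at most one $Y_c$. Color the block by that $c$. A set of blocks omitting the color $c$ gives a free subset of $Y_c$.

It remains to find such blocks. On a long interval $I$, the approximations to a $\Delta^0_2$ coloring may run through exponentially many patterns. We color pairs of stages according to the two patterns seen, using a coloring with no large thin subset. A thin set of stages then sees only logarithmically many patterns. After three rounds, so few partitions of $I$ are left that their product has a large cell. These partitions are only enumerated, and weak K\"onig's lemma is used to choose the cell.

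\section{General framework}\label{sec:framework}

\subsection{Intersecting colorings}

\begin{definition}
Let $V$ be a finite set, whose elements are called \emph{sides}. A family $\I$ of subsets of $V$ is \emph{intersecting} if $J\cap J'\neq\emptyset$ for all $J,J'\in\I$. An \emph{$\I$-coloring} of $X\subseteq\NN$ is a map $G:X\to\I$. A set $E\subseteq X$ is \emph{$c$-valid} for $G$ if $c\in G(u)$ for every $u\in E$.
\end{definition}

\begin{lemma}\label{lem:product}
Let $g_0,\dots,g_{r-1}:X\to3$ and $V=3^r$. Put
\[
G(u)=\{c\in V: c(t)\neq g_t(u)\text{ for all }t<r\}.
\]
The range of $G$ is intersecting, and a $c$-valid set omits the color $c(t)$ of $g_t$ for every $t<r$.
\end{lemma}
\begin{proof}
Given $u$ and $u'$, choose $c(t)\notin\{g_t(u),g_t(u')\}$ for each $t$. Then $c\in G(u)\cap G(u')$. The second claim is the definition of validity.
\end{proof}

\begin{lemma}\label{lem:constant}
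Let $\M$ be a Scott ideal, let $X\in\M$ be infinite, and let $\C$ be a nonempty class of $\I$-colorings of $X$ that is $\Pi^0_1$ in a member of $\M$. Then some $G\in\C$ is constant on an infinite set $X'\subseteq X$ with $X'\in\M$.
\end{lemma}
\begin{proof}
Take $G\in\C\cap\M$. Since $\I$ is finite, $G$ has an infinite color class.
\end{proof}

\subsection{Hyperimmune regressive functions}

\begin{definition}
A coloring $h:\NN\to3$ is \emph{hyperimmune} relative to $Z$ if it extends a term of every $Z$-computable sequence $\sigma_0,\sigma_1,\dots$ of finite partial $3$-colorings with $m<\dom\sigma_m$. A regressive function is \emph{hyperimmune} relative to $Z$ if the same holds for sequences of finite partial regressive functions. Finite functions are given by canonical indices.
\end{definition}

We use the following result as a black box.

\begin{theorem}[Liu~\cite{liu}; Cervelle, Gaudelier and Levy Patey~\cite{cgp}]\label{thm:ideal}
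For every set $P$, there are a $P'$-computable coloring $h:\NN\to3$ and a countable Scott ideal $\M$ containing $P$ and satisfying $\COH$, such that $h$ is hyperimmune relative to every member of $\M$.
\end{theorem}

Indeed, there is a $\Delta^0_2$ coloring with a stronger property, $\Gamma$-hyperimmunity~\cite[Lemma~4.17]{liu}. That property is preserved by $\WKL$~\cite[Lemma~4.18]{liu} and by $\COH$~\cite[Section~5.1]{cgp}. One relativizes these three facts to $P$ and applies the last two alternately.

\begin{lemma}\label{lem:regressive}
Every $h:\NN\to3$ computes a regressive function that is hyperimmune relative to each set relative to which $h$ is.
\end{lemma}
\begin{proof}
The intervals $[x^2,x^2+x)$ are pairwise disjoint. Let $f(x)$ be the number of zeros of $h$ in the $x$th one. Given a finite partial regressive function $\pi$, define a partial coloring $\sigma$ as follows. For $x\in\dom\pi$, give color $0$ to the first $\pi(x)$ points of $[x^2,x^2+x)$, and color $1$ to the others. If $m<\dom\pi$ then $m<\dom\sigma$, and if $h$ extends $\sigma$ then $f$ extends $\pi$.
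\end{proof}

\subsection{Parameterized theorem}

No effectiveness is assumed of the coloring $G$ below.

\begin{theorem}\label{thm:param}
Let $\M$ be a countable Scott ideal, and let $f$ be a regressive function that is hyperimmune relative to every member of $\M$. Let $\I$ be an intersecting family on a finite set $V$, and let $G$ be an $\I$-coloring of an infinite set $X_0\in\M$. Then there are $c\in V$ and an infinite $c$-valid set $H\subseteq X_0$ such that, for every $Z\in\M$, the set $Z\oplus H$ computes no infinite free set for $f$.
\end{theorem}
\begin{proof}
Shrink $X_0$ within $\M$ so that $\bigcup_{u\in X_0}G(u)$ is minimal under inclusion. Replace $V$ by this union, and discard the members of $\I$ not contained in it. Now every infinite subset of $X_0$ in $\M$ contains, for each $c\in V$, some $u$ with $c\in G(u)$.

We use a many-sided Mathias forcing. A \emph{condition} is a pair $(\vec F,X)$, where each $F_c\subseteq X_0$, for $c\in V$, is finite and $c$-valid for $G$, the set $X\subseteq X_0$ is infinite and in $\M$, and $F_c<X$ for all $c$. An extension shrinks $X$ and adds elements of the old $X$ to the sets $F_c$. By the first paragraph, a sufficiently generic filter yields an infinite $c$-valid set $H_c$ for every $c\in V$.

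\begin{lemma}\label{lem:dense}
Let $Z\in\M$ and let $(e_c)_{c\in V}$ be indices. Every condition has an extension forcing, for some $c$, that $W_{e_c}^{Z\oplus H_c}$ is finite or is not free for $f$.
\end{lemma}
\begin{proof}
For a condition $(\vec F,X)$, consider the family of nonempty $S\subseteq V$ such that
\[
\bigcap_{c\in S}W_{e_c}^{Z\oplus F_c}\neq\emptyset .
\]
This family can only grow under extension, and $V$ is finite. So we may pass to a condition $(\vec F,X)$ whose family $\LL$ is not changed by any further extension. For $S\in\LL$, fix an element $a_S$ of the above intersection, and let $a$ bound all the $a_S$. For finite $E\subseteq X$, write $Y_c[E]=W_{e_c}^{Z\oplus(F_c\cup E)}$.

Let $\C$ be the class of $\I$-colorings $G'$ of $X$ with the following property: whenever $S\subseteq V$ is nonempty, the finite sets $E_c\subseteq X$ are $c$-valid for $G'$ for $c\in S$, and $\bigcap_{c\in S}Y_c[E_c]\neq\emptyset$, we have $S\in\LL$. This class is $\Pi^0_1(Z\oplus X)$. It contains the restriction of $G$ to $X$, because adding sets that are valid for $G$ gives an extension of the condition.

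By Lemma~\ref{lem:constant}, some $G'\in\C$ has a constant value $J\in\I$ on an infinite $X'\subseteq X$ in $\M$. Every subset of $X'$ is $c$-valid for $G'$ when $c\in J$. Hence, for every integer $x$,
\begin{equation}\label{eq:legal}
\begin{gathered}
\text{if $\emptyset\neq S\subseteq J$, and each $c\in S$ has a finite $E\subseteq X'$ with $x\in Y_c[E]$,}\\
\text{then $S\in\LL$.}
\end{gathered}
\end{equation}

An \emph{$m$-witness} is a triple $(c,E,x)$ such that $c\in J$, the set $E\subseteq X'$ is finite, $x\in Y_c[E]$, and $x>m+a$. It is \emph{valid} for an $\I$-coloring of $X'$ if $E$ is $c$-valid for that coloring. Let $\D_m$ be the class of $\I$-colorings of $X'$ for which no $m$-witness is valid. It is $\Pi^0_1(Z\oplus X')$, uniformly in $m$.

\medskip
\emph{Case 1: some $\D_m$ is nonempty.} By Lemma~\ref{lem:constant}, some $G''\in\D_m$ has a constant value $J'\in\I$ on an infinite $X''\subseteq X'$ in $\M$. As $\I$ is intersecting, there is $c\in J\cap J'$. Every finite $E\subseteq X''$ is $c$-valid for $G''$, so $Y_c[E]$ has no element above $m+a$. Thus $(\vec F,X'')$ forces $W_{e_c}^{Z\oplus H_c}$ to be finite.

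\medskip
\emph{Case 2: every $\D_m$ is empty.} By compactness, for each $m$ there is a finite set $T_m$ of $m$-witnesses such that every $\I$-coloring of $X'$ makes one of them valid. A search computable in $Z\oplus X'$ finds such a $T_m$. For each $x$ occurring as the last entry of a member of $T_m$, put
\[
S_{m,x}=\{c:(c,E,x)\in T_m\text{ for some }E\}.
\]
By~\eqref{eq:legal}, $S_{m,x}\in\LL$, so we may define $\pi_m(x)=a_{S_{m,x}}$. The $\pi_m$ form a $(Z\oplus X')$-computable sequence of finite partial regressive functions with $m<\dom\pi_m$. Therefore $f$ extends some $\pi_m$.

Take $(c,E,x)\in T_m$ valid for $G$. Add $E$ to $F_c$, and remove a finite initial segment of $X'$ to get a condition. It forces $x\in W_{e_c}^{Z\oplus H_c}$. Since $c\in S_{m,x}$, it also forces $a_{S_{m,x}}\in W_{e_c}^{Z\oplus H_c}$. Finally $f(x)=a_{S_{m,x}}<x$, so this set is not free.
\end{proof}

Take a filter meeting the countably many dense sets given by Lemma~\ref{lem:dense}, and making every $H_c$ infinite. Suppose that for each $c$ there is $Z_c\in\M$ such that $Z_c\oplus H_c$ computes an infinite free set. With $Z=\bigoplus_cZ_c$, these free sets have the form $W_{e_c}^{Z\oplus H_c}$, contrary to the choice of the filter. So some $H_c$ is as required.
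\end{proof}

\section{Homogeneous blocks}\label{sec:blocks}

Fix a standard $n\geq2$. In this section we reason in $\WKL_0+\TS^n$. All inductions on arities are external, and all counting is finite and available in $\RCA_0$. Note that $\TS^n$ implies $\TS^m$ for $m\leq n$, by ignoring coordinates, and that it can be applied inside any infinite set.

\subsection{Scales}

We cut $\NN$ into consecutive intervals $I_j=[a_j,a_j+N_j)$, where $a_0=0$ and $a_{j+1}=a_j+N_j$. The lengths are defined by primitive recursion. Put
\[
K_j=\max\Big\{\,j+2,\ \ 2^{(n+1)a_j^{\,n}},\ \ \prod_{i<j}2^{N_i^2}\,\Big\}.
\]
Let $L_j$ be the least integer such that
\begin{equation}\label{eq:scale}
L_j\geq 8K_j^2,\qquad L_j\geq n,\qquad L_j^{2n}+L_j\leq 2^{L_j},
\end{equation}
and let $N_j=2^{2^{L_j}}$. So $K_j$ bounds everything that depends on the earlier intervals, while $L_j=\log\log N_j$ is large compared with $K_j$.

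\subsection{Combinatorial lemmas}

The first lemma is Erd\H{o}s's counting argument for Ramsey lower bounds~\cite{erdos}, in a version for thin sets.

\begin{lemma}\label{lem:erdos}
If $2\leq K\leq\lambda$, there is a coloring $\chi:[2^\lambda]^2\to K$ that takes all $K$ colors on the pairs from any set of more than $4K\lambda$ points.
\end{lemma}
\begin{proof}
Let $w=4K\lambda+1$. Since $(1-1/K)^K\leq1/2$, the proportion of colorings that miss a given color on a given $w$-element set is
\[
(1-1/K)^{w(w-1)/2}=(1-1/K)^{2K\lambda w}\leq 2^{-2\lambda w}.
\]
There are at most $K2^{\lambda w}$ choices of a color and a set, and $K2^{-\lambda w}<1$.
\end{proof}

\begin{definition}
Let $H$ be infinite and $m\geq1$. An \emph{$m$-system} on $H$ is a function $\rho$ on $[H]^{m+1}$. We write its values as $\rho_j(\vec y,z)$, where $j<\vec y<z$ and $\vec y$ has length $m-1$. Given a sequence $(v_j)$, we say that $\rho$ has \emph{width at most $v_j$} on an infinite $H'\subseteq H$ if, for every $(j,\vec y)\in[H']^m$, there are no $v_j+1$ elements $z\in H'$ above $(j,\vec y)$ with pairwise distinct values $\rho_j(\vec y,z)$.
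\end{definition}

One application of the thin set theorem reduces the width logarithmically.

\begin{lemma}\label{lem:step}
Let $1\leq m<n$, and let $(\lambda_j)$ satisfy $K_j\leq\lambda_j\leq N_j^2$. An $m$-system of width at most $2^{\lambda_j}$ on $H$ has width at most $4K_j^2\lambda_j$ on some infinite $H'\subseteq H$.
\end{lemma}
\begin{proof}
For each $(j,\vec y)$, number the values of $z\mapsto\rho_j(\vec y,z)$ in order of first appearance along $H$. This can be done in $\RCA_0$, and it does not change which values are equal. So we may assume that $\rho_j(\vec y,z)<2^{\lambda_j}$. Let $\chi_j:[2^{\lambda_j}]^2\to K_j$ be the first coloring satisfying Lemma~\ref{lem:erdos}.

Define $g:[H]^{m+1}\to\NN$ as follows. Given $(\vec y,z,z')$, look for the least $i\in H$ with $i<(\vec y,z)$ and $\rho_i(\vec y,z)\neq\rho_i(\vec y,z')$. If it exists, let
\[
g(\vec y,z,z')=\chi_i\big(\{\rho_i(\vec y,z),\rho_i(\vec y,z')\}\big).
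\]
Otherwise let $g(\vec y,z,z')=0$. By $\TS^{m+1}$, some infinite $H'\subseteq H$ omits a color $c$. After removing an initial segment of $H'$, we have $c<K_j$ for all $j\in H'$.

Fix $(j,\vec y)\in[H']^m$. Sort the elements $z\in H'$ above $(j,\vec y)$ according to the tuple of values $\rho_i(\vec y,z)$ for $i\in H$, $i<j$. There are at most $\prod_{i<j}2^{\lambda_i}\leq K_j$ classes. Suppose that $z<z'$ are in the same class and $\rho_j(\vec y,z)\neq\rho_j(\vec y,z')$. Then $j$ is the level used to define $g(\vec y,z,z')$, so $\chi_j$ does not give color $c$ to this pair of values. By the choice of $\chi_j$, each class shows at most $4K_j\lambda_j$ values of $\rho_j(\vec y,\cdot)$. The bound follows.
\end{proof}

\begin{lemma}\label{lem:narrow}
Let $1\leq m<n$. An $m$-system of width at most $2^{N_j^2}$ on $H$ has width at most $L_j^2$ on some infinite subset of $H$.
\end{lemma}
\begin{proof}
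Apply Lemma~\ref{lem:step} three times, with $\lambda_j$ equal to $N_j^2$, then $3\cdot2^{L_j}$, then $2L_j$. By~\eqref{eq:scale}, the successive bounds on the width are
\[
4K_j^2N_j^2\leq N_j^3=2^{3\cdot2^{L_j}},\qquad
12K_j^2\,2^{L_j}\leq2^{2L_j},\qquad
8K_j^2L_j\leq L_j^2.\qedhere
\]
\end{proof}

The next lemma is the only place where weak K\"onig's lemma is used.

\begin{lemma}\label{lem:subblock}
Let $0\leq t<n$. Let $H$ be infinite, and let $B_j\subseteq I_j$ be nonempty for $j\in H$. Suppose that a coloring $\rho_j(\vec y):B_j\to2^{L_j}$ is given for every $(j,\vec y)\in[H]^{t+1}$. Then there are an infinite $H'\subseteq H$ and sets $B'_j\subseteq B_j$, for $j\in H'$, such that
\[
|B'_j|\geq|B_j|\cdot2^{-L_j^{2t+1}}
\]
and $\rho_j(\vec y)$ is constant on $B'_j$ for every $(j,\vec y)\in[H']^{t+1}$.
\end{lemma}
\begin{proof}
We remove the entries of $\vec y$ one at a time, starting from the last. For $s\leq t$, we define an infinite $H_s\subseteq H$ and colorings
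\[
\rho^s_j(\vec y):B_j\to2^{L_j^{2s+1}}\qquad\text{for }(j,\vec y)\in[H_s]^{t-s+1},
\]
such that $\rho^s_j(\vec y)$ refines $\rho_j(\vec y,\vec z)$ whenever $(j,\vec y,\vec z)\in[H_s]^{t+1}$. Start with $H_0=H$ and $\rho^0=\rho$.

Let $s<t$ and $m=t-s$. Regard $\rho^s$ as an $m$-system whose values are colorings of $B_j$. By~\eqref{eq:scale} they use at most $N_j$ colors, so the width is at most $N_j^{N_j}\leq2^{N_j^2}$. Lemma~\ref{lem:narrow} gives an infinite $H_{s+1}\subseteq H_s$ on which the width is at most $L_j^2$.

Fix $(j,\vec y)\in[H_{s+1}]^m$ and an integer $\ell$. Among the colorings $\rho^s_j(\vec y,z)$ with $z\in H_{s+1}$ and $(j,\vec y)<z<\ell$, at most $L_j^2$ are distinct. Their product refines each of them, and has at most
\[
\big(2^{L_j^{2s+1}}\big)^{L_j^2}=2^{L_j^{2s+3}}
\]
colors.

Now enumerate $[H_{s+1}]^m$ and form the following tree. A node of length $\ell$ assigns to each of the first $\ell$ tuples $(j,\vec y)$ a coloring $B_j\to2^{L_j^{2s+3}}$ refining all these $\rho^s_j(\vec y,z)$ with $z<\ell$. The tree is bounded, and it is infinite by the previous paragraph. Bounded K\"onig's lemma, which is provable in $\WKL_0$~\cite[Lemma~IV.1.4]{simpson}, gives a path. This path defines $\rho^{s+1}$.

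At the end, we have a single coloring $\rho^t_j$ of $B_j$ for each $j\in H_t$. Let $H'=H_t$, and let $B'_j$ be the first of its largest color classes.
\end{proof}

\subsection{Construction of the blocks}

The blocks below resemble the groupings of Patey and Yokoyama~\cite{py}. Here we ask only that their sizes tend to infinity, and the first coordinate is a parameter.

\begin{proposition}\label{prop:blocks}
For every $p:[\NN]^{n+1}\to2^{n+1}$, there are an infinite set $H$ and sets $B_j\subseteq I_j$ with $|B_j|\geq j+2$, for $j\in H$, such that the following holds. For all $j_1<\dots<j_n$ in $H$ and all $x<a_{j_1}$, the function $p(x,\cdot)$ is constant on $B_{j_1}\times\dots\times B_{j_n}$.
\end{proposition}
\begin{proof}
We define $H^t$ and $(B^t_j)_{j\in H^t}$ for $t\leq n$, starting with $H^0=\NN$ and $B^0_j=I_j$. For $t\geq1$ they will satisfy
\begin{equation}\label{eq:inv}
\begin{gathered}
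p(\vec x,\cdot)\text{ is constant on }B^t_{j_1}\times\dots\times B^t_{j_t}\\
\text{for all }(j_1,\dots,j_t)\in[H^t]^t\text{ and }\vec x\in[a_{j_1}]^{n+1-t}.
\end{gathered}
\end{equation}

Let $t<n$. For $(j,j_1,\dots,j_t)\in[H^t]^{t+1}$, color each $y\in B^t_j$ by the function
\[
\vec x\longmapsto p\big(\vec x,\,y,\,\min B^t_{j_1},\dots,\min B^t_{j_t}\big),\qquad \vec x\in[a_j]^{n-t}.
\]
This uses at most $2^{(n+1)a_j^{\,n}}\leq K_j\leq2^{L_j}$ colors. Let $H^{t+1}$ and $B^{t+1}_j$ be given by Lemma~\ref{lem:subblock}.

Take $j<j_1<\dots<j_t$ in $H^{t+1}$, a tuple $\vec x\in[a_j]^{n-t}$, and elements $y\in B^{t+1}_j$ and $z_i\in B^{t+1}_{j_i}$. If $t\geq1$, then $(\vec x,y)$ lies below $a_{j_1}$, so by~\eqref{eq:inv} we may replace each $z_i$ by $\min B^t_{j_i}$ without changing $p(\vec x,y,\vec z)$. The resulting value does not depend on $y\in B^{t+1}_j$. This proves~\eqref{eq:inv} for $t+1$.

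Put $H=H^n$ and $B_j=B^n_j$. Since $\sum_{t<n}L_j^{2t+1}\leq L_j^{2n}$, we get from~\eqref{eq:scale}
\[
|B_j|\geq 2^{\,2^{L_j}-L_j^{2n}}\geq2^{L_j}\geq j+2.\qedhere
\]
\end{proof}

\section{Reducibility results}\label{sec:results}

\subsection{Computable reducibility}

The passage from pairs to longer tuples in the next proof follows the last argument of~\cite{cgp}.

\begin{proposition}\label{prop:lift}
Let $n\geq2$ and let $P$ be a set. There is a regressive $f\leq_TP^{(n-1)}$ such that any finitely many $P$-computable colorings $g_0,\dots,g_{r-1}:[\NN]^n\to3$ have a common infinite thin set $H$ for which $P\oplus H$ computes no infinite free set for $f$.
\end{proposition}
\begin{proof}
We use induction on $n$, for all $P$ at once. Let $n=2$. Theorem~\ref{thm:ideal} and Lemma~\ref{lem:regressive} give a countable Scott ideal $\M\ni P$ satisfying $\COH$, and a regressive $f\leq_TP'$ that is hyperimmune relative to every member of $\M$.

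Given the $g_t$, use $\COH$ to find an infinite $C\in\M$ such that $\lim_{v\in C}g_t(u,v)$ exists for all $u$ and $t$. Apply Lemma~\ref{lem:product} and Theorem~\ref{thm:param} to these limit colorings of $C$. We obtain $c\in3^r$ and an infinite $H_0\subseteq C$ such that $P\oplus H_0$ computes no infinite free set, and
\[
\lim_{v\in C}g_t(u,v)\neq c(t)\qquad\text{for all }u\in H_0\text{ and }t<r.
\]
Now list a subset $H$ of $H_0$, each time taking the next $v\in H_0$ with $g_t(u,v)\neq c(t)$ for all $t$ and all previously listed $u$. Then $H$ is infinite, computable in $P\oplus H_0$, and thin for every $g_t$.

Suppose that the statement holds for $n$. By the low basis theorem~\cite{js}, choose $Q\geq_TP'$ of PA degree over $P'$ with $Q'\leq_TP''$. Let $f\leq_TQ^{(n-1)}\leq_TP^{(n)}$ be given by the induction hypothesis for $Q$.

Consider $P$-computable $g_0,\dots,g_{r-1}:[\NN]^{n+1}\to3$. By Jockusch~\cite[Lemma~5.4]{jockusch}, applied to their product, $Q$ computes an infinite set $C$ on which no $g_t$ depends on its last argument. So the $g_t$ induce $Q$-computable colorings of $[C]^n$. Transferring the induction hypothesis along the enumeration of $C$, we get an infinite $H\subseteq C$, thin for all the induced colorings, such that $Q\oplus H$ computes no infinite free set for $f$. This $H$ is thin for every $g_t$.
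\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $f\leq_T\emptyset^{(n-1)}$ be given by Proposition~\ref{prop:lift} with $P=\emptyset$. By the limit lemma, there is a computable $\widehat f:[\NN]^n\to\NN$ with
\[
f(x)=\lim_{y_1}\cdots\lim_{y_{n-1}}\widehat f(x,y_1,\dots,y_{n-1}).
\]
Let $Y$ be an infinite free set for $\widehat f$, and let $x\in Y$. Choose $\vec y$ in $Y$ above $x$ with $\widehat f(x,\vec y)=f(x)$. As $f(x)\leq x$, either $f(x)=x$ or $f(x)\notin Y$. Hence $Y$ is free for $f$.

Every instance of $(\TS^n_3)^*$ computable from $\widehat f$ is computable. By Proposition~\ref{prop:lift} it has a solution $(H,\dots,H)$ that computes no infinite free set for $f$, and hence none for $\widehat f$.
\end{proof}

\subsection{Equivalence over weak K\"onig's lemma}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication $\FS^n\to\TS^n$ is proved in~\cite{cghj}. Assume $\WKL_0+\TS^n$, and let $f:[\NN]^n\to\NN$. For $x_0<\dots<x_n$, let
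\[
p(x_0,\dots,x_n)=\{k\leq n: f(x_0,\dots,x_{k-1},x_{k+1},\dots,x_n)=x_k\}.
\]
This is a coloring with $2^{n+1}$ colors. Take $H$ and $(B_j)_{j\in H}$ from Proposition~\ref{prop:blocks}. Let $j_0<\dots<j_n$ be in $H$, let $x_i\in B_{j_i}$, and suppose that $k\in p(x_0,\dots,x_n)$. We claim that
\begin{equation}\label{eq:conflict}
k=0\qquad\text{and}\qquad f(\min B_{j_1},\dots,\min B_{j_n})=x_0.
\end{equation}
If $k\geq1$, replace $x_k$ by another element of $B_{j_k}$. This does not change $p$, so $f$ takes two different values on the same tuple, which is absurd. So $k=0$. Replacing each $x_i$ with $i\geq1$ by $\min B_{j_i}$ does not change $p$ either, and~\eqref{eq:conflict} follows.

For $c<|B_j|$, let $b_j^c$ be the element of $B_j$ with exactly $c$ predecessors in $B_j$. Define $g:[H]^n\to\NN$ by
\[
g(j_1,\dots,j_n)=
\begin{cases}
c&\text{if }f(\min B_{j_1},\dots,\min B_{j_n})=b^c_j\text{ for some }j\in H,\ j<j_1,\\
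0&\text{if there are no such $j$ and $c$.}
\end{cases}
\]
The blocks are disjoint, so $g$ is well defined. By $\TS^n$, some infinite $H'\subseteq H$ omits a color $c$. The set
\[
Y=\{b_j^c: j\in H',\ j\geq c\}
\]
exists by $\Delta^0_1$ comprehension, and is infinite.

Suppose that $Y$ is not free. Then there are $x_0<\dots<x_n$ in $Y$ with $p(x_0,\dots,x_n)\neq\emptyset$. Write $x_i=b^c_{j_i}$, where $j_0<\dots<j_n$ are in $H'$. By~\eqref{eq:conflict}, $g(j_1,\dots,j_n)=c$, a contradiction.
\end{proof}

For $n=2$, this proof uses $\TS^2$ four times and weak K\"onig's lemma once.

The rainbow Ramsey theorem $\RRT^n_2$ says that a coloring of $[\NN]^n$ using each color at most twice is injective on $[H]^n$ for some infinite $H$. Wang~\cite{wang} derived it from $\FS^n$ over $\RCA_0$, and Patey~\cite{pateyrainbow} derived $\RRT^2_2$ from $\TS^2$. Theorem~\ref{thm:B} extends the latter implication to all arities, over the stronger base theory.

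\begin{corollary}
For every $n\geq2$, $\WKL_0\vdash\TS^n\to\RRT^n_2$.
\end{corollary}

Let $\W$ be a class of sets closed downward under Turing reducibility. A problem \emph{preserves} $\W$ if, for every $Z\in\W$, each $Z$-computable instance has a solution $Y$ with $Z\oplus Y\in\W$.

\begin{corollary}\label{cor:pres}
If $\WKL$ and $\TS^n$ preserve $\W$, then so does $\FS^n$.
\end{corollary}
\begin{proof}
Starting from $Z\in\W$, add solutions to instances of $\WKL$ and $\TS^n$ one at a time, keeping the join in $\W$. This builds an $\omega$-model of $\WKL_0+\TS^n$ that contains $Z$ and is included in $\W$. By Theorem~\ref{thm:B}, it satisfies $\FS^n$.
\end{proof}

\begin{remark}
Weak K\"onig's lemma preserves cone avoidance and hyperimmunity of functions, so for these properties a theorem about thin sets yields the corresponding theorem about free sets. Conversely, a model of $\RCA_0+\TS^n$ in which $\FS^n$ fails cannot satisfy $\WKL$. Whether such a model exists is the part of Question~\ref{q:main} that we leave open.
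\end{remark}

\end{document}
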